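\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\baselineskip=15.5pt

\title[Numerically flat bundles over complex threefolds]{Universality of
numerically flat vector bundles over compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
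A holomorphic vector bundle is called numerically flat if it and its dual are both nef. On
any compact complex manifold the finite bundles, and more generally the semisimple numerically
flat bundles, come from representations of the fundamental group. We prove that the extensions
between them can be governed by an arbitrary larger group. For every surjection
$\Gamma\to\Pi$ of finitely presented groups, we construct a compact complex threefold with
fundamental group $\Pi$ whose tensor category of numerically flat bundles is that of the
representations of $\Gamma$ whose composition factors are unitary representations of $\Pi$. In
particular, the Malcev completion of every finitely presented group $\Gamma$ is the
$S$-fundamental group scheme of a simply connected compact complex threefold. On this threefold
the Kuranishi space of the trivial bundle of rank $r$ is the germ of $\Hom(\Gamma,\GL(r,\CC))$
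at the trivial representation. The dimension three is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold. Following Demailly, Peternell and Schneider
\cite{DPS}, a holomorphic vector bundle $F$ on $M$ is called numerically flat if $F$ and $F^*$
are both nef. These bundles form a Tannakian category $\NF(M)$. The corresponding affine group
scheme $\pi^S(M)$ is the $S$-fundamental group scheme; see \cite{La} for the projective case.
The category $\NF(M)$ contains the finite bundles of Nori \cite{No}, which are the bundles
satisfying a nontrivial polynomial equation with nonnegative integral coefficients.

When $M$ is K\"ahler, $\NF(M)$ is controlled by the fundamental group. Every numerically flat
bundle is then flat \cite{DPS}, \cite{Si}. As finitely generated linear groups are residually
finite, it follows that if all finite bundles on $M$ are trivial, then so are all numerically
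flat bundles. Esnault and Mehta proved an analogous statement in positive characteristic
\cite{EM}.

Much of this picture is now known to hold for every $M$. Biswas proved that the finite bundles
are exactly the flat bundles with finite monodromy \cite{Bi}. Answering a question in
\cite{DPS}, Cao, Deng and Matsumura proved that every numerically flat bundle is an iterated
extension of unitary flat bundles \cite{CDM}. Thus the maximal profinite quotient and the
maximal reductive quotient of $\pi^S(M)$ depend only on $\pi_1(M)$.

What remains is the unipotent radical, and it is not determined by $\pi_1(M)$. Biswas and
Florentino observed that a Calabi--Eckmann manifold, although simply connected, carries a
nontrivial extension of the trivial line bundle by itself \cite{BF}; in their example $\pi^S$
is the additive group. Hu and Zhang found a numerically flat bundle without a holomorphic
connection on a $\partial\overline{\partial}$-threefold \cite{HZ}. This leads to the question of
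how large the nontopological part of $\pi^S(M)$ can be. For instance, must $\pi^S(M)$ be
commutative, or finite dimensional, when $M$ is simply connected?

For a surjective homomorphism $f:\Gamma\longrightarrow\Pi$ of groups, let $\cC(f)$ be the tensor
category of those finite dimensional complex representations of $\Gamma$ whose composition
factors are unitary and factor through $\Pi$. Our main result is the following (Theorem
\ref{thm-main}).

\begin{theorem}\label{thm0}
Let $f:\Gamma\longrightarrow\Pi$ be a surjective homomorphism of finitely presented groups.
There are a compact connected complex threefold $X$ with $\pi_1(X)\cong\Pi$ and an equivalence
of tensor categories
$$
\Phi\,:\,\cC(f)\,\longrightarrow\,\NF(X)\, .
$$
The bundle $\Phi(V)$ admits a holomorphic connection if and only if the representation $V$
factors through $\Pi$, and in that case it is the flat bundle associated to $V$.
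\end{theorem}

Taking $\Pi$ to be trivial we obtain the following (Corollary \ref{cor-malcev} and Corollary
\ref{cor-kur}).

\begin{theorem}\label{thm00}
For every finitely presented group $\Gamma$ there is a simply connected compact complex
threefold $X$ such that
\begin{enumerate}
\item $\pi^S(X)$ is the Malcev completion of $\Gamma$ over $\CC$, and
\item for every $r\geq 1$, the Kuranishi space of $\cO_X^{\oplus r}$ is isomorphic to the germ
of $\Hom(\Gamma,\GL(r,\CC))$ at the trivial representation.
\end{enumerate}
\end{theorem}

Taubes proved that every finitely presented group is the fundamental group of a compact complex
threefold \cite{Ta}. Theorem \ref{thm00} is a holomorphic counterpart of this for threefolds
with no fundamental group at all. For example, every free pro-unipotent group of finite rank,
and every unipotent algebraic group defined over $\QQ$, occurs as $\pi^S$ of a threefold on
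which all finite bundles are trivial. The second statement should be compared with the K\"ahler
case, where the Kuranishi space is defined by quadratic equations \cite{GM}.

The dimension cannot be lowered. A simply connected compact complex manifold of dimension at
most two has $H^1(\cO)=0$, so all its numerically flat bundles are trivial. We do not obtain a
complete list of the possible group schemes, because those in Theorem \ref{thm00} are all
defined over $\QQ$.

The proof has two steps. We first construct a threefold $Y$ with fundamental group $\Gamma$ on
which holomorphic extensions of unitary flat bundles are the same as flat extensions. Here we
follow Panov and Petrunin, who reproved the theorem of Taubes using twistor spaces of hyperbolic
$4$-orbifolds \cite{PP}. We use orbifolds modeled on $\HH^3\times S^1$ instead, and their closed
geodesics give many elliptic curves in $Y$. In the second step finitely many of these curves are
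replaced by Hopf surfaces. Surgeries of this kind were used to produce simply connected
threefolds by Kato \cite{Ka} and Tsuji \cite{Ts}. Our main observation is that the surgery kills
a prescribed loop without changing the relevant extension groups of holomorphic bundles.

\section{Numerically flat bundles and representations}

\subsection{Numerically flat bundles}

A holomorphic line bundle on a compact Hermitian manifold $(M,\omega)$ is \textit{nef} if for
every $\epsilon>0$ it has a Hermitian metric with curvature at least $-\epsilon\omega$. A
holomorphic vector bundle $F$ is nef if the tautological line bundle on ${\mathbb P}(F)$ is nef.
The following theorem is due to \cite[Theorem 1.18]{DPS} for K\"ahler manifolds and to
\cite[\S 5]{CDM} in general; the ``if'' part follows from \cite[Proposition 1.15]{DPS}.

\begin{theorem}[\cite{DPS}, \cite{CDM}]\label{thm-cdm}
A holomorphic vector bundle on a compact connected complex manifold is numerically flat if and
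only if it has a filtration by holomorphic subbundles whose successive quotients are unitary
flat bundles.
\end{theorem}

Thus $\NF(M)$ is closed under tensor products, duals and extensions. A nonzero section of a
numerically flat bundle has no zeros \cite[Proposition 1.16]{DPS}. Applying this to exterior
powers, as in \cite{Bi}, one sees that homomorphisms in $\NF(M)$ have constant rank. Their
kernels and cokernels are numerically flat by \cite[Proposition 1.15]{DPS}. Hence $\NF(M)$,
with the fiber at a base point, is a neutral Tannakian category, and $\pi^S(M)$ is its group
scheme. Base points will be omitted from the notation.

\subsection{Flat bundles}

All representations are complex and finite dimensional. A representation will be called
\textit{graded unitary} if each of its composition factors has an invariant positive definite
Hermitian form. In such a representation all eigenvalues of all group elements have absolute
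value one. The categories $\cC(f)$ consist of graded unitary representations, and they are
closed under tensor products, duals, subquotients and extensions.

For a representation $V$ of $\pi_1(M)$, let $V_M$ be the associated holomorphic vector bundle
on $M$. An invariant vector gives a section of $V_M$, and an extension of the trivial
representation by $V$ gives an extension of $\cO_M$ by $V_M$. So there are linear maps
\begin{equation}\label{e-comp}
H^j(\pi_1(M),\,V)\,\longrightarrow\,H^j(M,\,V_M)\, ,\qquad j\,=\,0,\,1\, .
\end{equation}

\begin{definition}\label{def-F}
We say that $M$ has \textit{property} (F) if for every graded unitary representation $V$ of
$\pi_1(M)$ the map \eqref{e-comp} is bijective for $j=0$ and surjective for $j=1$.
\end{definition}

In the same way, an exact $\CC$-linear tensor functor $\Phi$ from $\cC(f)$ to the holomorphic
vector bundles on $M$ gives maps
\begin{equation}\label{e-phi}
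H^j(\Gamma,\,V)\,\longrightarrow\,H^j(M,\,\Phi(V))\, ,\qquad j\,=\,0,\,1\, .
\end{equation}

\begin{lemma}\label{lem-crit}
Let $f:\Gamma\longrightarrow\pi_1(M)$ be surjective, and let $\Phi$ be a functor as above with
$\Phi(V)=V_M$ whenever $V$ factors through $\pi_1(M)$. Assume that for every $V$ in $\cC(f)$ the
map \eqref{e-phi} is bijective for $j=0$ and surjective for $j=1$. Then $\Phi$ is an
equivalence of $\cC(f)$ with $\NF(M)$.
\end{lemma}

\begin{proof}
By exactness and Theorem \ref{thm-cdm}, each $\Phi(V)$ is numerically flat. The assumption for
$V_2^*\otimes V_1$ says that
$$
\Hom(V_2,V_1)\,\longrightarrow\,\Hom(\Phi(V_2),\Phi(V_1))
$$
is bijective, and that every extension of $\Phi(V_2)$ by $\Phi(V_1)$ is the image of an
extension of $V_2$ by $V_1$. So $\Phi$ is fully faithful, and its essential image is closed
under extensions. This image contains the unitary flat bundles, and hence it is all of $\NF(M)$
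by Theorem \ref{thm-cdm}.
\end{proof}

\section{Surgery along elliptic curves}\label{se-surgery}

\subsection{The surgery}

Let $Y$ be a compact connected complex threefold.

\begin{definition}\label{def-lin}
An elliptic curve $E\subset Y$ will be called \textit{linear} if there are a lattice
$\Sigma\subset\CC$, a character $\chi:\Sigma\longrightarrow{\rm U}(1)$ and a ball
$B=\{\xi\in\CC^2\mid |\xi|<\epsilon\}$ such that an open neighborhood $U$ of $E$ is
biholomorphic to the quotient of $\CC\times B$ by the action
$$
\sigma\cdot(z,\xi)\,=\,(z+\sigma,\,\chi(\sigma)\xi)\, ,\qquad \sigma\in\Sigma\, ,
$$
with $E$ corresponding to $\xi=0$.
\end{definition}

Let $E$ be linear, and let $c\in\Sigma=\pi_1(E)$ be a primitive element. Rescaling $z$, we may
assume that $c=1$ and $\Sigma=\ZZ+\ZZ\tau$ with ${\rm Im}\,\tau>0$. Choose a real number
$\theta>0$ with $\chi(1)=e^{2\pi i\theta}$. The functions
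$$
w\,=\,e^{2\pi iz}\, ,\qquad \eta\,=\,e^{-2\pi i\theta z}\,\xi
$$
are invariant under $c$, and $|\xi|=|w|^\theta|\eta|$. Define
$$
P\,=\,\{(w,\eta)\in\CC\times\CC^2\,\mid\, |w|^\theta|\eta|<\epsilon\}\, ,
$$
$$
P_-\,=\,P\setminus\{w=0\}\, ,\qquad P_+\,=\,P\setminus\{\eta=0\}\, ,\qquad
P_0\,=\,P_-\cap P_+\, .
$$
The functions $(w,\eta)$ identify $(\CC\times B)/\ZZ c$ with $P_-$, and $\tau$ acts on $P_-$ by
\begin{equation}\label{e-var}
\varphi(w,\eta)\,=\,(qw,\,\kappa\eta)\, ,\qquad q\,=\,e^{2\pi i\tau}\, ,\quad
\kappa\,=\,\chi(\tau)e^{-2\pi i\theta\tau}\, .
\end{equation}
Note that
\begin{equation}\label{e-mod}
|q|\,<\,1\qquad\text{and}\qquad |\kappa|\,=\,|q|^{-\theta}\, .
\end{equation}
The formula \eqref{e-var} defines an automorphism of $P$. The group $\langle\varphi\rangle$
acts freely and properly discontinuously on each of $P_-$ and $P_+$. We have
$U=P_-/\langle\varphi\rangle$, and we put
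$$
U_+\,=\,P_+/\langle\varphi\rangle\, .
$$
The equation $w=0$ defines a Hopf surface $D\subset U_+$, and
$$
U_+\setminus D\,=\,P_0/\langle\varphi\rangle\,=\,U\setminus E\, .
$$
Glue $U_+$ to $Y\setminus E$ along this open set. The function $|w|^\theta|\eta|$ gives proper
maps from both $U$ and $U_+$ to $[0,\epsilon)$, with zero sets $E$ and $D$ respectively.
Therefore the result is a compact connected complex threefold $X$. We say that $X$ is obtained
by \textit{surgery along} $(E,c)$.

\begin{lemma}\label{lem-pi1}
The group $\pi_1(X)$ is the quotient of $\pi_1(Y)$ by the normal subgroup generated by the image
of $c$.
\end{lemma}

\begin{proof}
Since $E$ has real codimension four, we have $\pi_1(Y\setminus E)=\pi_1(Y)$ and
$\pi_1(U\setminus E)=\Sigma$. The domain $P_+$ deformation retracts onto
$\{0\}\times(\CC^2\setminus\{0\})$, so it is simply connected. Hence
$\pi_1(U\setminus E)\longrightarrow\pi_1(U_+)=\langle\varphi\rangle$ is surjective with kernel
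$\ZZ c$. The lemma follows from van Kampen's theorem.
\end{proof}

\subsection{Extension of flat bundles}

The next lemma is the reason that the surgery preserves extension classes.

\begin{lemma}\label{lem-laurent}
Let $V$ be a finite dimensional complex vector space, and let $R\in\GL(V)$ have all its
eigenvalues of absolute value one.
\begin{enumerate}
\item If $g:P_0\longrightarrow V$ is holomorphic and $g\circ\varphi-Rg$ extends holomorphically
to $P$, then $g$ extends holomorphically to $P$.
\item If $e\in H^1(P_+,\cO)\otimes V$ satisfies $\varphi^*e=Re$, then $e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $P$ is a complete Reinhardt domain. It is Stein, being a sublevel set of the
plurisubharmonic function $\theta\log|w|+\log|\eta|$ on $\CC^3$.

(1) By Hartogs' theorem $g$ extends to $P_-$, where it has an expansion
$$
g\,=\,\sum_{l\in\ZZ}\ \sum_{j,k\geq 0}g_{ljk}\,w^l\eta_1^j\eta_2^k\, .
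$$
The assumption gives $(q^l\kappa^{j+k}-R)g_{ljk}=0$ for $l<0$. For such $l$ we have
$$
|q^l\kappa^{j+k}|\,=\,|q|^{\,l-\theta(j+k)}\,>\,1
$$
by \eqref{e-mod}. Hence $g_{ljk}=0$ for all $l<0$, and $g$ extends to $P$.

(2) Cover $P_+$ by the Stein open sets $A_1=P\cap\{\eta_1\neq0\}$ and
$A_2=P\cap\{\eta_2\neq0\}$, both of which are preserved by $\varphi$. Then $e$ is represented by
a holomorphic map on $A_1\cap A_2$, with an expansion
$$
\sum_{l\geq0}\ \sum_{j,k\in\ZZ}e_{ljk}\,w^l\eta_1^j\eta_2^k\, .
$$
The sum of the terms with $j\geq0$ converges on $A_2$, and the sum of the terms with
$j<0\leq k$ converges on $A_1$. On the other hand, a coboundary has no terms with $j,k<0$. So
the coefficients $e_{ljk}$ with $j,k<0$ depend only on $e$, and they all vanish if and only if
$e=0$. These coefficients satisfy $(q^l\kappa^{j+k}-R)e_{ljk}=0$, and now
$$
|q^l\kappa^{j+k}|\,=\,|q|^{\,l-\theta(j+k)}\,<\,1\, .
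$$
Therefore $e=0$.
\end{proof}

\begin{proposition}\label{prop-surgery}
Let $Y$ have property {\rm (F)}. Let $E_1,\cdots,E_m\subset Y$ be disjoint linear elliptic
curves, and let $c_i\in\pi_1(E_i)$ be primitive. Let $X$ be obtained by surgery along all the
$(E_i,c_i)$, and let $f:\pi_1(Y)\longrightarrow\pi_1(X)$ be the quotient map. Then there is an
equivalence of tensor categories
$$
\Phi\,:\,\cC(f)\,\longrightarrow\,\NF(X)
$$
such that $\Phi(V)=V_X$ whenever $V$ factors through $\pi_1(X)$.
\end{proposition}

\begin{proof}
Put $\Gamma=\pi_1(Y)$ and $Y^\circ=Y\setminus\bigcup_iE_i$; this is an open subset of both $Y$
and $X$. We take the neighborhoods of the curves to be disjoint. Everything below that is done
near $E$ is to be done near each $E_i$.

Let $(V,\rho)$ be an object of $\cC(f)$, and write $\rho$ also for the induced representation
of $\Sigma$. Since $f(c)=1$, the operator $\rho(c)$ is unipotent. Let $N$ be its nilpotent
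logarithm, which commutes with $\rho(\tau)$, and put
$$
R\,=\,\rho(\tau)e^{-\tau N}\, .
$$
All eigenvalues of $R$ have absolute value one. The local sections of $V_Y$ over $U$ are the
$V$-valued holomorphic functions $s$ on invariant open subsets of $\CC\times B$ with
$s(\sigma\cdot y)=\rho(\sigma)s(y)$. The function
\begin{equation}\label{e-gauge}
s'\,=\,e^{-zN}s
\end{equation}
is invariant under $c$, and it satisfies $s'\circ\varphi=Rs'$. Thus $V_Y\vert_U$ is the quotient
of $P_-\times V$ by
$$
(y,v)\,\longmapsto\,(\varphi(y),\,Rv)\, .
$$
The quotient of $P_+\times V$ by the same formula is a vector bundle on $U_+$ which agrees with
$V_Y$ over $U_+\setminus D$. Gluing it to $V_Y\vert_{Y^\circ}$ we obtain a holomorphic vector
bundle $\Phi(V)$ on $X$. It is the canonical extension of $V_Y\vert_{Y^\circ}$ in the sense of
Deligne \cite{De}.

The functor $\Phi$ is exact and $\CC$-linear. It is a tensor functor, because the logarithm for
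$V_1\otimes V_2$ is $N_1\otimes1+1\otimes N_2$. If $V$ factors through $\pi_1(X)$, then $N=0$
and $\Phi(V)=V_X$. It remains to check the two conditions in Lemma \ref{lem-crit}.

By Hartogs' theorem and property (F),
$$
H^0(Y^\circ,\,V_Y)\,=\,H^0(Y,\,V_Y)\,=\,H^0(\Gamma,\,V)\, .
$$
A section over $Y^\circ$ is given near $D$ by a holomorphic map $g:P_0\longrightarrow V$ with
$g\circ\varphi-Rg=0$. By Lemma \ref{lem-laurent}(1) it extends across $D$. Hence
$H^0(X,\Phi(V))=H^0(\Gamma,V)$.

Now take a class $e\in H^1(X,\Phi(V))$, and let
\begin{equation}\label{e-ext}
0\,\longrightarrow\,\Phi(V)\,\longrightarrow\,F\,\longrightarrow\,\cO_X\,\longrightarrow\,0
\end{equation}
be the corresponding extension. By Lemma \ref{lem-laurent}(2), the pullback of \eqref{e-ext} to
$P_+$ splits. So $F\vert_{U_+}$ is the quotient of $P_+\times(V\oplus\CC)$ by a map
\begin{equation}\label{e-cocycle}
(y,v,a)\,\longmapsto\,(\varphi(y),\,Rv+a\,u(y),\,a)\, ,
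\end{equation}
where $u:P_+\longrightarrow V$ is holomorphic. By Hartogs' theorem $u$ extends to $P$. This has
two consequences.

First, if $e\vert_{Y^\circ}=0$ then $e=0$. Indeed, a splitting of \eqref{e-ext} over $Y^\circ$
is given near $D$ by a holomorphic map $g:P_0\longrightarrow V$ with $g\circ\varphi-Rg=u$, and
it extends across $D$ by Lemma \ref{lem-laurent}(1).

Second, $e\vert_{Y^\circ}$ is the restriction of a class in $H^1(Y,V_Y)$. Indeed, the formula
\eqref{e-cocycle} over $P_-$ defines an extension of $\cO_U$ by $V_Y\vert_U$ which agrees with
\eqref{e-ext} over $U\setminus E$.

By property (F), this class on $Y$ comes from an element of $H^1(\Gamma,V)$. The image of that
element in $H^1(X,\Phi(V))$ has the same restriction to $Y^\circ$ as $e$, so it equals $e$ by
the first consequence. Therefore \eqref{e-phi} is surjective for $j=1$.
\end{proof}

\section{Twistor spaces and closed geodesics}\label{se-twistor}

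\subsection{Construction of the threefold}

We will use the following theorem of Panov and Petrunin.

\begin{theorem}[{\cite[Theorem 1.1]{PP}}]\label{thm-pp}
For every finitely presented group $\Gamma$ there is a cocompact discrete group $\Lambda$ of
isometries of the hyperbolic space $\HH^3$ such that the topological space $\HH^3/\Lambda$ has
fundamental group $\Gamma$.
\end{theorem}

We also use Armstrong's theorem \cite{Arm}: if a group acts properly discontinuously on a simply
connected manifold, then the fundamental group of the orbit space is the quotient of the group
by the subgroup generated by the elements having a fixed point.

Throughout this section $\Gamma$ is a finitely presented group \textit{containing a copy of}
$(\ZZ/2\ZZ)^2$, and $\Lambda$ is as in Theorem \ref{thm-pp}. Then
$$
\Gamma\,=\,\Lambda/T\, ,
$$
where $T$ is the subgroup generated by the elements of finite order. Let
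$\varepsilon:\Lambda\longrightarrow\{\pm1\}$ be the orientation character. By Selberg's lemma
we may fix a torsionfree normal subgroup $\Lambda_0\subset\Lambda$ of finite index on which
$\varepsilon$ is trivial.

\begin{lemma}\label{lem-s}
There is an element $s\in\Lambda$ of finite order with $\varepsilon(s)=-1$.
\end{lemma}

\begin{proof}
The quotient of $\RR^3$ by a finite subgroup of ${\rm SO}(3)$ is homeomorphic to $\RR^3$. So if
there were no such $s$, then $\HH^3/\Lambda$ would be a $3$-manifold. But a finite abelian
subgroup of the fundamental group of a $3$-manifold is cyclic \cite[Theorem 9.13]{He}.
\end{proof}

Let $W=\HH^3\times(\RR/2\pi\ZZ)$ with the product metric, and let $\pr:W\longrightarrow\HH^3$ be
the projection. The group $\Lambda$ acts on $W$ by the orientation preserving isometries
$$
g\cdot(x,t)\,=\,(gx,\,\varepsilon(g)t)\, .
$$
Take upper half space coordinates $(z_1,h)\in\CC\times\RR_{>0}$ on $\HH^3$, and put
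$z_2=he^{it}$. Then
\begin{equation}\label{e-conf}
W\,=\,\CC\times\CC^*\, ,\qquad\text{with the metric}\qquad
\frac{|dz_1|^2+|dz_2|^2}{|z_2|^2}\, .
\end{equation}
We orient $W$ by these complex coordinates.

Let $p:\Omega\longrightarrow W$ be the twistor space. Its fiber over a point is the sphere of
orthogonal complex structures $J$ on the tangent space that are compatible with the orientation.
Since $W$ is conformally flat, $\Omega$ is a complex threefold. Its complex structure depends
only on the conformal class, and the fibers of $p$ are rational curves with normal bundle
$\cO(1)^{\oplus2}$ \cite[\S 4]{AHS}. The group $\Lambda$ acts on $\Omega$ holomorphically and
properly discontinuously. So
$$
Z\,=\,\Omega/\Lambda
$$
is a compact normal complex space with quotient singularities. Fix a resolution
$Y\longrightarrow Z$ which is an isomorphism over the smooth locus of $Z$.

\begin{lemma}\label{lem-piY}
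We have $\pi_1(Y)=\pi_1(Z)=\Gamma$, and $\pi_1(\Omega)$ has trivial image in this group.
\end{lemma}

\begin{proof}
Resolving quotient singularities does not change the fundamental group
\cite[Theorem 7.8]{Ko}. The universal cover of $\Omega$ is the twistor space of
$\HH^3\times\RR$, and $Z$ is its quotient by $\ZZ\rtimes\Lambda$, where $(k,g)$ acts by
$$
(x,t)\,\longmapsto\,(gx,\,\varepsilon(g)t+2\pi k)\, .
$$
An element that fixes a point of $\HH^3\times\RR$ acts on the sphere above that point by a
rotation, so it also has a fixed point in the twistor space. If $(k,g)$ has a fixed point, then
$g\in T$. Conversely, $(0,g)$ has a fixed point whenever $g$ has finite order, and $(k,s)$ has a
fixed point for every $k$. Hence the elements with fixed points generate $\ZZ\rtimes T$. Now
apply Armstrong's theorem.
\end{proof}

\subsection{Extensions of flat bundles}

Let $(V,\rho)$ be a graded unitary representation of $\Gamma$, regarded also as a representation
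of $\Lambda$. A smooth $V$-valued form $a$ on $\HH^3$, $W$ or $\Omega$ will be called
\textit{equivariant} if $g^*a=\rho(g)a$ for all $g\in\Lambda$.

\begin{lemma}\label{lem-asd}
Let $a$ be an equivariant $1$-form on $W$ such that $da$ is anti-self-dual. Then
$$
a\,=\,\pr^*b+d\psi\, ,
$$
where $b$ is a closed equivariant $1$-form on $\HH^3$ and $\psi$ is an equivariant function on
$W$.
\end{lemma}

\begin{proof}
First assume that $da=0$. The integral of $a$ over $\{x\}\times(\RR/2\pi\ZZ)$ is then a vector
$v\in V$ independent of $x$, and $\rho(g)v=\varepsilon(g)v$ for all $g$. For the element $s$ of
Lemma \ref{lem-s} we have $\rho(s)=1$ and $\varepsilon(s)=-1$. So $v=0$, and
$$
\psi(x,t)\,=\,\int_0^ta_{(x,t')}(\partial_t)\,dt'
$$
is a well-defined equivariant function on $W$. The form $a-d\psi$ is closed and vanishes on
$\partial_t$. Hence it is the pullback of a closed equivariant form on $\HH^3$.

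It now suffices to show that $da=0$, and we do this by induction on $\dim V$. Let $V'\subset V$
be an irreducible subrepresentation, with an invariant positive definite Hermitian form
$\langle\ ,\ \rangle$. The lemma holds for $V/V'$. Since $\Lambda$ acts properly, equivariant
forms with values in $V/V'$ lift to equivariant forms with values in $V$. So there are an
equivariant $1$-form $b$ on $\HH^3$ and an equivariant function $\psi$ on $W$ such that
$$
a'\,=\,a-\pr^*b-d\psi\qquad\text{and}\qquad\beta\,=\,db
$$
both take values in $V'$. Then $da=\pr^*\beta+da'$ is an anti-self-dual form with values in
$V'$. By Stokes' theorem on the compact manifold $W/\Lambda_0$,
$$
\int_{W/\Lambda_0}|da|^2\,=\,-\int_{W/\Lambda_0}\langle da\wedge da\rangle\,=\,
-\int_{W/\Lambda_0}\pr^*\langle\beta\wedge\beta\rangle\, .
$$
The last integrand is the pullback of a $4$-form on $\HH^3$, so it vanishes. Thus $da=0$.
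\end{proof}

\begin{proposition}\label{prop-F}
The threefold $Y$ has property {\rm (F)}.
\end{proposition}

\begin{proof}
Quotient singularities are rational \cite[Proposition 5.15]{KM}, so
$H^j(Y,V_Y)=H^j(Z,V_Z)$. This is the $(\Lambda/\Lambda_0)$-invariant part of the cohomology of
the compact manifold $\Omega/\Lambda_0$ with values in the pullback of $V_Z$. Hence it is
computed by the equivariant $V$-valued $(0,j)$-forms on $\Omega$.

An equivariant holomorphic map $\Omega\longrightarrow V$ is constant on the fibers of $p$, so it
is of the form $p^*\psi$. The $(0,1)$-part of $d\psi$ vanishes for every $J$. Using $J$ and $-J$
we get $d\psi=0$. This proves the assertion for $j=0$.

For $j=1$ we use the Penrose transform (see \cite{Hi}), and we recall the argument in the case
needed. Let $\alpha$ be an equivariant $\overline\partial$-closed $(0,1)$-form on $\Omega$. On
each fiber of $p$ there is a unique function of mean zero whose $\overline\partial$ is the
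restriction of $\alpha$. These functions fit together to give a smooth equivariant function on
$\Omega$. Subtracting its $\overline\partial$, we may assume that $\alpha$ restricts to zero on
every fiber.

Let $Q$ be the rank two bundle of $(0,1)$-covectors on $\Omega$ that restrict to zero on the
fibers. Applying $\overline\partial$ and contracting with a vertical $(0,1)$-vector defines a
holomorphic structure on the restriction of $Q$ to each fiber $p^{-1}(y)$, and $\alpha$ is a
holomorphic section for it. For every complex $1$-form $a$ on $W$ we have
\begin{equation}\label{e-penrose}
\overline\partial\,(p^*a)^{0,1}\,=\,(p^*da)^{0,2}\, ,
\end{equation}
so $(p^*a)^{0,1}$ is a holomorphic section as well. We obtain a linear map
$$
T^*_yW\otimes\CC\,\longrightarrow\,H^0(p^{-1}(y),\,Q)\, .
$$
It is injective, as one sees using $J$ and $-J$, and its image generates $Q$. As a smooth
bundle $Q\vert_{p^{-1}(y)}$ is isomorphic to the normal bundle, so it has degree two. Being
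globally generated of rank two, it has a four dimensional space of sections. Hence the above map
is bijective.

Therefore $\alpha=(p^*a)^{0,1}$ for a unique smooth $V$-valued $1$-form $a$ on $W$, which is
equivariant. By \eqref{e-penrose}, the $(0,2)$-part of $da$ vanishes for every $J$. This means
that $da$ is anti-self-dual. By Lemma \ref{lem-asd}, $\alpha$ is cohomologous to
$(p^*\pr^*b)^{0,1}$ for a closed equivariant $1$-form $b$ on $\HH^3$. So the class of $\alpha$
comes from the class of $b$ in $H^1(\Lambda,V)$. Finally, $T$ acts trivially on $V$ and is
generated by elements of finite order, so $\Hom(T,V)=0$. Hence $H^1(\Lambda,V)=H^1(\Gamma,V)$.
\end{proof}

\subsection{Elliptic curves}

A point $(x,t,J)$ of $\Omega$ is determined by $(x,t)$ and the unit vector
$-J\partial_t\in T_x\HH^3$. For an oriented geodesic $\ell\subset\HH^3$, let
$C_\ell\subset\Omega$ be the set of points for which $x\in\ell$ and $-J\partial_t$ is the unit
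tangent vector of $\ell$. The sets $C_\ell$ form a partition of $\Omega$. An element
$g\in\Lambda$ takes $C_\ell$ to $C_{\ell'}$, where $\ell'$ is $g\ell$ if $\varepsilon(g)=1$, and
$\ell'$ is $g\ell$ with the opposite orientation if $\varepsilon(g)=-1$. In particular, the
images of two of these sets in $Z$ are equal or disjoint.

By a \textit{rotation} we mean a nontrivial element of $\Lambda$ of finite order with
$\varepsilon=1$. Recall that every element of $\Lambda$ of infinite order is loxodromic, and it
preserves exactly one geodesic, its axis.

\begin{lemma}\label{lem-generic}
Every nontrivial element of $\Gamma$ is represented by an element $\gamma\in\Lambda$ with
$\varepsilon(\gamma)=1$ whose axis is not the axis of a rotation.
\end{lemma}

\begin{proof}
Multiplying by $s$ if necessary, take a representative $g$ with $\varepsilon(g)=1$. No element
of the coset $gT$ has finite order, so all of them are loxodromic.

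The fixed set of a finite normal subgroup of $\Lambda$ is a nonempty $\Lambda$-invariant totally
geodesic subspace, which must be $\HH^3$ by cocompactness. As $s\in T$, it follows that $T$ is
infinite. So $T\cap\Lambda_0$ contains a loxodromic element $u$. Conjugating $u$, we may assume
that its axis is not the axis of $g$. Let $u^+$ and $u^-$ be its attracting and repelling fixed
points on the sphere at infinity. Two loxodromic elements of $\Lambda$ with a common fixed point
have the same axis. Applying this to $gug^{-1}$ and $u$ gives $gu^+\neq u^-$.

As $n\to\infty$, the fixed points of $gu^n$ converge to $gu^+$ and $u^-$. So the axes of the
elements $gu^n$, $n\geq1$, all meet a fixed compact set. They are distinct: a common axis of
$gu^n$ and $gu^{n'}$, with $n\neq n'$, would be preserved by $u^{n-n'}$, so it would be the axis
of $u$, and then it would be preserved by $g$. On the other hand, only finitely many rotations
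have axes meeting a given compact set. Hence $\gamma=gu^n$ has the required property for large
$n$.
\end{proof}

\begin{proposition}\label{prop-curves}
There is a family of pairwise disjoint linear elliptic curves $E\subset Y$, each with a basis
$\delta_E,\gamma_E$ of $\pi_1(E)$, such that
\begin{enumerate}
\item $\delta_E$ has trivial image in $\Gamma$, and
\item every nontrivial element of $\Gamma$ is conjugate to a power of the image of some
$\gamma_E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma$ be as in Lemma \ref{lem-generic}, and let $\ell$ be its axis, with an orientation.
No element $g\in\Lambda$ maps $\ell$ to itself reversing the orientation. For otherwise $g$ and
$\gamma g$ would both fix points of $\ell$, and $\gamma$ would lie in $T$. So the stabilizer $S$
of $C_\ell$ consists of the elements with $\varepsilon=1$ that preserve the oriented geodesic
$\ell$. It contains no rotation. Therefore $S$ is infinite cyclic, and $\gamma$ is a power of a
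generator $\gamma_0$.

Choose positively oriented coordinates \eqref{e-conf} in which $\ell$ is the geodesic $z_1=0$,
oriented upwards. Then
$$
\gamma_0(z_1,z_2)\,=\,(\lambda z_1,\,|\lambda|z_2)
$$
for some $\lambda\in\CC^*$ with $|\lambda|\neq1$. The twistor space of $\CC^2$ has a standard
holomorphic chart $(\zeta,\mu_1,\mu_2)$, where $\zeta$ is an affine coordinate on the fibers of
$p$ and
$$
\mu_1\,=\,z_1+\zeta\overline{z}_2\, ,\qquad \mu_2\,=\,z_2-\zeta\overline{z}_1\, .
$$
In this chart $C_\ell=\{\zeta=\mu_1=0,\ \mu_2\neq0\}$, and
$$
\gamma_0(\zeta,\mu_1,\mu_2)\,=\,\Bigl(\frac{\lambda}{|\lambda|}\zeta,\ \lambda\mu_1,\
|\lambda|\mu_2\Bigr)\, .
$$
Put $\xi=(\zeta,\,\mu_1/\mu_2)$. Since $(1+|\zeta|^2)z_2=\mu_2+\zeta\overline{\mu}_1$, the
functions $(\mu_2,\xi)$ identify a neighborhood of $C_\ell$ in $\Omega$ with $\CC^*\times B$,
for any ball $B\subset\CC^2$ of radius less than one centered at the origin. On this
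neighborhood
\begin{equation}\label{e-tube}
\gamma_0(\mu_2,\xi)\,=\,\Bigl(|\lambda|\mu_2,\ \frac{\lambda}{|\lambda|}\xi\Bigr)\, .
\end{equation}

The quotient $E=C_\ell/S$ is compact, and $gC_\ell\cap C_\ell$ is empty for $g\notin S$. By
proper discontinuity, if $B$ is small enough then $\CC^*\times B$ is disjoint from its
translates by all $g\notin S$. So $(\CC^*\times B)/S$ is an open subset of the smooth locus of
$Z$, and hence of $Y$. Writing $\mu_2=e^{2\pi iz}$, we see from \eqref{e-tube} that $E$ is a
linear elliptic curve.

Let $\delta_E$ be the class of the circle $|\mu_2|=1$, and let $\gamma_E$ be the class of the
segment from $\mu_2=1$ to $\mu_2=|\lambda|$. They form a basis of $\pi_1(E)$. By Lemma
\ref{lem-piY}, the image of $\delta_E$ in $\Gamma$ is trivial, and the image of $\gamma_E$ is,
up to conjugacy, the class of $\gamma_0$. The distinct curves obtained in this way form the
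required family.
\end{proof}

\section{Realization of the group schemes}

\begin{theorem}\label{thm-main}
Let $f:\Gamma\longrightarrow\Pi$ be a surjective homomorphism of finitely presented groups.
There are a compact connected complex threefold $X$ with $\pi_1(X)\cong\Pi$ and an equivalence
of tensor categories $\Phi:\cC(f)\longrightarrow\NF(X)$. If $V$ factors through $\Pi$, then
$\Phi(V)=V_X$. Otherwise $\Phi(V)$ admits no holomorphic connection.
\end{theorem}

\begin{proof}
The kernel of $f$ acts unipotently on every object of $\cC(f)$, so its elements of finite order
act trivially. Hence $\cC(f)$ does not change if $\Gamma$ is replaced by
$\Gamma\times(\ZZ/2\ZZ)^2$, with $f$ trivial on the second factor. So we may assume that
$\Gamma$ contains $(\ZZ/2\ZZ)^2$. Let $Y$ be the threefold constructed in Section
\ref{se-twistor}.

Since $\Pi$ is finitely presented, the kernel of $f$ is normally generated by finitely many
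nontrivial elements. By Proposition \ref{prop-curves}, there are disjoint linear elliptic curves
$E_1,\cdots,E_m$ such that each of these elements is conjugate to a power of the image of some
$\gamma_{E_i}$. We discard the curves that are not needed for this. Then the image of each
$\gamma_{E_i}$ in $\Pi$ has a finite order $k_i$. The elements
$$
c_i\,=\,\delta_{E_i}+k_i\gamma_{E_i}\,\in\,\pi_1(E_i)
$$
are primitive, and their images in $\Gamma$ normally generate the kernel of $f$.

Let $X$ be obtained by surgery along all the $(E_i,c_i)$. By Lemma \ref{lem-pi1} we have
$\pi_1(X)=\Pi$. Proposition \ref{prop-F} and Proposition \ref{prop-surgery} give the equivalence
$\Phi$.

Now assume that $\Phi(V)$ has a holomorphic connection $\nabla$. Over
$Y^\circ=Y\setminus\bigcup_iE_i$, it differs from the flat connection of $V_Y$ by a holomorphic
$1$-form with values in ${\rm End}(V_Y)$. A nonempty open subset of $Y^\circ$ is covered by
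embedded fibers of $p$, because the curves $E_i$ and the points with nontrivial stabilizer lie
over a closed nowhere dense subset of $W/\Lambda$. On such a fiber $V_Y$ is trivial, while the
cotangent bundle of $Y$ is $\cO(-2)\oplus\cO(-1)^{\oplus2}$. So the $1$-form vanishes on an open
set, and hence identically.

Thus $\nabla$ is the flat connection over $Y^\circ$. In the trivialization \eqref{e-gauge} near
one of the Hopf surfaces, this connection is
$$
d+\frac{N}{2\pi i}\,\frac{dw}{w}\, .
$$
As $\nabla$ is holomorphic, we get $N=0$. Therefore every $c_i$ acts trivially on $V$, which
means that $V$ factors through $\Pi$.
\end{proof}

The functor $\Phi$ respects the fibers at a base point of $Y^\circ$. Pullback identifies
$\NF(X)$ with $\NF(X\times{\mathbb P}^k)$, by Theorem \ref{thm-cdm} and the K\"unneth formula.
So there are such examples in every dimension at least three.

Recall that the Malcev completion of $\Gamma$ over $\CC$ is the group scheme of the Tannakian
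category of unipotent representations of $\Gamma$. This is the category $\cC(f)$ for the
trivial group $\Pi$. Hence Theorem \ref{thm-main} gives the following.

\begin{corollary}\label{cor-malcev}
For every finitely presented group $\Gamma$ there is a simply connected compact complex
threefold $X$ such that $\pi^S(X)$ is the Malcev completion of $\Gamma$ over $\CC$.
\end{corollary}

\begin{corollary}\label{cor-kur}
Let $X$ be the threefold given by Theorem \ref{thm-main} for the trivial group $\Pi$. For every
$r\geq1$, the Kuranishi space of $\cO_X^{\oplus r}$ is isomorphic to the analytic germ of the
scheme $\Hom(\Gamma,\GL(r,\CC))$ at the trivial representation.
\end{corollary}

\begin{proof}
Let $(A,{\mathfrak m})$ be an Artin local $\CC$-algebra with residue field $\CC$. A deformation
of $\cO_X^{\oplus r}$ over $A$ is a locally free $(\cO_X\otimes A)$-module $F$ together with an
isomorphism $F/{\mathfrak m}F\cong\cO_X^{\oplus r}$. The quotients
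${\mathfrak m}^jF/{\mathfrak m}^{j+1}F$ are trivial bundles, so $F$ is numerically flat. By
Theorem \ref{thm-main} we have $F=\Phi(V)$, where $V$ is a representation of $\Gamma$ with a
commuting action of $A$, and $V/{\mathfrak m}V$ is identified with the trivial representation
$\CC^r$. The $A$-module $V$ is free, being a fiber of $F$. Conversely, any such $V$ is
unipotent, and $\Phi(V)$ is locally isomorphic to $\cO_X\otimes V$, so it is a deformation of
$\cO_X^{\oplus r}$.

Thus the deformation functor of $\cO_X^{\oplus r}$ sends $A$ to the set of conjugacy classes of
homomorphisms from $\Gamma$ to the kernel of $\GL(r,A)\longrightarrow\GL(r,\CC)$. The formal germ
of $\Hom(\Gamma,\GL(r,\CC))$ at the trivial representation is smooth over this functor. It has
the same tangent space, since conjugation acts trivially to first order. So it is a hull of the
functor. The formal germ of the Kuranishi space \cite{FK} is also a hull. Hence the two analytic
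germs are formally isomorphic, and so they are isomorphic by \cite[Corollary 1.6]{Art}.
\end{proof}

For example, if $\Gamma$ is free of rank $g$, then the Kuranishi space of $\cO_X^{\oplus r}$ is
smooth of dimension $gr^2$. This is the same as for a compact Riemann surface of genus $g$,
although $X$ is simply connected.

Finally, we consider the case where the group scheme is of finite type.

\begin{corollary}\label{cor-alg}
If $M$ is a compact connected complex manifold and $\pi^S(M)$ is an algebraic group, then its
identity component is unipotent. Conversely, let $G$ be a unipotent algebraic group over $\QQ$,
and let $\Pi$ be a finite group acting on $G$ by automorphisms defined over $\QQ$. Then
$G_\CC\rtimes\Pi$ is isomorphic to $\pi^S(X)$ for a compact complex threefold $X$ with
$\pi_1(X)\cong\Pi$.
\end{corollary}

\begin{proof}
Every finite quotient of $\pi_1(M)$ is a quotient of $\pi^S(M)$. So if $\pi^S(M)$ is algebraic,
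these finite quotients have bounded order. Since finitely generated linear groups are residually
finite, every unitary representation of $\pi_1(M)$ then has finite image. By Theorem
\ref{thm-cdm}, the identity component of $\pi^S(M)$ acts trivially on the composition factors of
a faithful representation. Hence it is unipotent.

For the converse, let $\Delta\subset G(\QQ)$ be the intersection of the $\Pi$-translates of an
arithmetic subgroup. It is a finitely generated nilpotent group, and its unipotent
representations are exactly the restrictions of the algebraic representations of $G_\CC$. Let
$f:\Delta\rtimes\Pi\longrightarrow\Pi$ be the projection. Then $\cC(f)$ consists of the
representations that are unipotent on $\Delta$, so it is the category of representations of
$G_\CC\rtimes\Pi$. Now apply Theorem \ref{thm-main}.
\end{proof}

\end{document}
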